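# A short proof of the excess variance bound for variance reduction with dependent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny, Iosipoi, Moulines, Naumov and Samsonov bounded the excess asymptotic variance of a control variate chosen by minimizing a spectral variance estimate along a dependent sequence. We derive their theorem from two elementary inequalities for a single lag, one summation over the lags, and one union bound. The resulting bound has explicit constants, and three terms of the original bound disappear. We also make explicit a link between the sequence and the target measure that the original proof uses tacitly, and show that it cannot be omitted.

## 1. Introduction

Control variates are a standard tool for making Monte Carlo averages more accurate; see [8] for a review of their use in Markov chain Monte Carlo.

Let $\pi$ be a probability measure on a space $\mathsf X$, and let $(X_k)_{k\ge0}$ be a dependent sequence whose marginal laws approach $\pi$. The integral $\pi(f)$ is estimated by $\pi_N(f)=N^{-1}\sum_{k=0}^{N-1}f(X_k)$. The error of this estimate is measured by the asymptotic variance

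$$
V_\infty(f)=\lim_{N\to\infty}N\,\mathsf E\big[(\pi_N(f)-\pi(f))^2\big]. \tag{1.1}
$$

Replacing $f$ by $f-g$ with $\pi(g)=0$ preserves the integral and may decrease (1.1). Empirical Spectral Variance Minimization (ESVM) selects $g$ from a given class by minimizing a lag-window estimate $V_n(f-g)$ of $V_\infty(f-g)$.

The method extends empirical variance minimization for independent samples [5]. It was introduced for geometrically ergodic Markov chains in [3], and the bounds of that paper were later applied to neural control variates in [2]. The result for general dependent sequences is the main theorem of Belomestny, Iosipoi, Moulines, Naumov and Samsonov [4, Theorem 2.2]. We know of no proof of it other than the original one.

That proof is built around the functional $h\mapsto\mathsf E[V_n(h)]$. It splits the sample autocovariance into three terms and estimates them separately. It then carries this decomposition through two arguments, one for the bias of $V_n$ and one for the continuity of $\mathsf E[V_n]$. Finally, it introduces a minimizer of $\mathsf E[V_n]$ and combines three deviation events.

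Our argument is shorter for two reasons.

- Nearby functions are compared only through their *limiting* autocovariances. The sample size, the empirical centering and the nonstationarity play no part in this comparison. No continuity estimate for $\mathsf E[V_n]$ is needed, and a single deviation event suffices.
- The whole effect of empirical centering is controlled by one sum of absolute second moments. This gives a bias bound that is the same at every lag, so the lag window enters the proof only once.

The individual ingredients are familiar. For stationary sequences, the $O(n^{-1})$ bias of sample autocovariances is classical [1, Chapter 8]. Truncating a covariance series is a standard way to compare limiting variances; see, for example, [7, Lemma 7.1]. Our last step is the usual comparison for empirical risk minimizers [6, Lemma 8.2]. From [4] we take the argument for Proposition 2.1 and the splitting of a difference of products in Lemma A.1, which is applied there at finite $n$. Everything we use is proved below.

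One point about the hypotheses should be stated at the outset. Convergence of the marginals to $\pi$ belongs to the setting described in the introduction of [4], but it is not listed in the theorem. The proof in [4] uses it in a quantitative form, by applying the covariance condition to differences of functions from the class. We need only a weaker form, called (AM) below. Without any such link the statement is false, as Example 3.2 shows.

Section 2 describes the method and states the theorem. Section 3 verifies (AM), in particular in all the settings treated in [4]. The proofs are in Appendix A.

**Notations.** We write $\|\cdot\|$ for the norm of $L^2(\pi)$ and put $\tilde h=h-\pi(h)$. The sign $\lesssim$ hides an absolute constant. Numbered references to [4] are to its arXiv version.

## 2. Empirical Spectral Variance Minimization

### 2.1. Method

Let $\mathcal G$ be a class of functions with $\pi(g)=0$, and set $\mathcal H=\{f-g:g\in\mathcal G\}$. The function $f$ and all $g\in\mathcal G$ are square integrable under $\pi$ and under the law of each $X_k$. The covariance stationarity condition of [4] reads as follows.

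**(CS)** There is $R>0$ such that each $h\in\mathcal H$ admits a symmetric, summable, positive semidefinite sequence $(\rho^{(h)}(\ell))_{\ell\in\mathbb Z}$ with

1. $\rho^{(h)}(0)=\operatorname{Var}_\pi(h)$;
2. $R^{(h)}_\ell:=\sum_{k\ge0}\big|\mathsf E[\tilde h(X_k)\tilde h(X_{k+\ell})]-\rho^{(h)}(\ell)\big|\le R$ for all $\ell\ge0$;
3. $R^{(h)}_\ell\to0$ as $\ell\to\infty$.

**Proposition 2.1.** *Under (CS), the limit (1.1) exists for every $h\in\mathcal H$, and $V_\infty(h)=\sum_{\ell\in\mathbb Z}\rho^{(h)}(\ell)$.*

*Proof.* See Section A.1.

Fix an integer $b_n\ge1$ and an even function $w:\mathbb R\to[0,1]$ that vanishes outside $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. The sample autocovariances are

$$
\rho_n^{(h)}(\pm\ell)=\frac1n\sum_{k=0}^{n-\ell-1}\big(h(X_k)-\pi_n(h)\big)\big(h(X_{k+\ell})-\pi_n(h)\big),\qquad \ell\ge0,
$$

where an empty sum is zero. The spectral variance estimator is

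$$
V_n(h)=\sum_{|\ell|<b_n}w(\ell/b_n)\,\rho_n^{(h)}(\ell). \tag{2.1}
$$

### 2.2. Theoretical analysis

As in [4], let $\mathcal H$ be totally bounded in $L^2(\pi)$, and let $\mathcal H_\varepsilon\subset\mathcal H$ be a minimal $\varepsilon$-net. Thus $\mathcal H_\varepsilon$ is finite, and every $h\in\mathcal H$ is within distance $\varepsilon$ of one of its elements. Put

$$
\widehat h_{n,\varepsilon}\in\operatorname*{arg\,min}_{h\in\mathcal H_\varepsilon}V_n(h),
\qquad
D=\sup_{h\in\mathcal H}\operatorname{Var}_\pi(h).
$$

The covariance decay condition of [4] is the following.

**(CD)** For some $\varsigma>0$ and $\lambda\in[0,1)$, we have $|\rho^{(h)}(\ell)|\le\varsigma\lambda^{\ell}$ for all $h\in\mathcal H$ and $\ell\ge0$.

That $\pi$ is the asymptotic marginal law is used only through the next property.

**(AM)** For all $h,h'\in\mathcal H$, we have $\limsup_{k\to\infty}\mathsf E\big[(\tilde h-\tilde h')^2(X_k)\big]\le\|h-h'\|^2$.

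By Proposition 3.1, this follows from (CS) as that condition is applied in [4]. It also follows from (CS) as stated together with convergence of the marginals.

**Theorem 2.2.** *Let (CS), (CD) and (AM) hold, and let $\alpha_n$ be a function such that*

$$
\sup_{h\in\mathcal H}\mathsf P\big(|V_n(h)-\mathsf E[V_n(h)]|>t\big)\le\alpha_n(t),\qquad t>0.
$$

*Let $\delta\in(0,1)$, $\varepsilon>0$ and $t>0$ satisfy $|\mathcal H_\varepsilon|\,\alpha_n(t)\le\delta$. Then, with probability at least $1-\delta$,*

$$
V_\infty(\widehat h_{n,\varepsilon})-\inf_{h\in\mathcal H}V_\infty(h)
\le 2t+4\sqrt D\,b_n\varepsilon
+28\Big(R+\frac{\varsigma}{1-\lambda}\Big)\frac{b_n}{n}
+\frac{4\varsigma\lambda^{b_n/2}}{1-\lambda}. \tag{2.2}
$$

*Proof.* See Section A.2.

In [4, Theorem 2.2], the function $\alpha_n$ is continuous and decreasing. The conclusion there is that, with probability at least $1-\delta$,

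$$
\begin{aligned}
V_\infty(\widehat h_{n,\varepsilon})-\inf_{h\in\mathcal H}V_\infty(h)
\lesssim{}&\alpha_n^{-1}\Big(\frac{\delta}{2|\mathcal H_\varepsilon|}\Big)
+\Big(\sqrt{R/n}+\sqrt D\Big)b_n\varepsilon+\sqrt{RD}\,\frac{b_n}{\sqrt n}\\
&+\Big(R+\frac{\varsigma}{1-\lambda}\Big)\frac{b_n}{n}
+\frac{\varsigma}{(1-\lambda)^2n}+\frac{\varsigma\lambda^{b_n/2}}{1-\lambda}.
\end{aligned} \tag{2.3}
$$

Taking $t=\alpha_n^{-1}(\delta/(2|\mathcal H_\varepsilon|))$ in (2.2) gives (2.3), with no restriction on $n$ or $b_n$. It also shows that the three terms $\sqrt{R/n}\,b_n\varepsilon$, $\sqrt{RD}\,b_nn^{-1/2}$ and $\varsigma(1-\lambda)^{-2}n^{-1}$ can be deleted.

## 3. Applications

We first list situations in which (AM) is automatic.

**Proposition 3.1.** *Assume (CS). Each of the following conditions implies (AM).*

- *(a) Items 1 and 2 of (CS) hold at lag zero for the differences $h-h'$, where $h,h'\in\mathcal H$.*
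- *(b) The class $\mathcal G$ is convex.*
- *(c) The law of $X_k$ converges to $\pi$ setwise, for instance in total variation.*
- *(d) The space $\mathsf X$ is metric, the law of $X_k$ converges weakly to $\pi$, and the functions in $\mathcal H$ are continuous.*

*Proof.* See Section A.3.

Condition (a) is the one used in the proof of [4, Lemma A.1], where (CS) is applied to $\tilde h_1-\tilde h_2$. Theorem 2.2 therefore covers every case that the original argument covers.

Condition (d) covers the applications in [4, Section 3], including Langevin dynamics and its stochastic gradient version. In each of them, $(X_k)$ is a Markov chain whose marginals converge to its invariant law in a Wasserstein distance, and $\mathcal H$ consists of Lipschitz functions. One takes $\pi$ to be this invariant law. Our proofs never use $\pi(g)=0$, so it does not matter that the invariant law of a discretized diffusion differs from its target.

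For $\lambda\in(0,1)$ and $n\ge2$, the choice $b_n=2\lceil\log n/\log(1/\lambda)\rceil$ gives $\lambda^{b_n/2}\le1/n$. Then (2.2) yields

$$
V_\infty(\widehat h_{n,\varepsilon})-\inf_{h\in\mathcal H}V_\infty(h)
\le 2t+4\sqrt D\,b_n\varepsilon+30\Big(R+\frac{\varsigma}{1-\lambda}\Big)\frac{b_n}{n}.
$$

Apart from its effect on $\alpha_n$, nonstationarity thus costs $O(n^{-1}\log n)$, against $O(n^{-1/2}\log n)$ in (2.3).

**Discussion.** Read literally, (CS) concerns one function at a time. It does not force functions that are close in $L^2(\pi)$ to be close along the sequence. The next example, which is not needed for the proof, shows that (2.3) can then fail.

**Example 3.2.** Let $\mathsf X=\{-1,1\}^3$ and $\varepsilon\in(0,1)$. Define $\pi$ by drawing a uniform sign $s$ and returning $(-s,s,s)$, $(s,s,-s)$ or $(s,s,s)$ with probabilities $\varepsilon^2/4$, $\varepsilon^2/4$ and $1-\varepsilon^2/2$. Let $h_i(x)=x_i$, $f=h_2$ and $\mathcal G=\{h_2-h_i:i=1,2,3\}$, so that $\mathcal H=\{h_1,h_2,h_3\}$. We have

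$$
\|h_1-h_2\|=\|h_3-h_2\|=\varepsilon,\qquad\|h_1-h_3\|=\sqrt2\,\varepsilon .
$$

Hence the only minimal $\varepsilon$-net is $\{h_2\}$.

Take $X_k=(\xi_k,\eta_k,\xi_k)$. Here the $\xi_k$ are independent uniform signs, and $(\eta_k)$ is a stationary Markov chain on $\{-1,1\}$ that changes sign with probability $1/4$. Then

$$
\rho^{(h_2)}(\ell)=2^{-|\ell|},\qquad \rho^{(h_1)}(\ell)=\rho^{(h_3)}(\ell)=\mathbf 1_{\{\ell=0\}}.
$$

So (CS) and (CD) hold with $R=\varsigma=D=1$ and $\lambda=1/2$, and the excess variance always equals $3-1=2$.

For fixed $b_n=b$, each $V_n(h_i)$ is bounded by $8b$ and converges almost surely to a constant, by the ergodic theorem. Therefore $v_n:=n^{-1}+\max_i\operatorname{Var}(V_n(h_i))\to0$, and Chebyshev's inequality allows $\alpha_n(t)=v_n/t^2$. The right side of (2.3) now tends to zero if we let $n\to\infty$, then $\varepsilon\to0$, and then $b\to\infty$.

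## Appendix A. Proofs

### A.1. Proof of Proposition 2.1

Expand the square in (1.1) and group the terms by lag. This gives

$$
\Big|N\,\mathsf E\big[\pi_N(\tilde h)^2\big]-\sum_{|\ell|<N}\Big(1-\frac{|\ell|}N\Big)\rho^{(h)}(\ell)\Big|
\le\frac2N\sum_{\ell=0}^{N-1}R^{(h)}_\ell .
$$

The right side tends to zero because $R_\ell^{(h)}\to0$. The sum on the left tends to $\sum_{\ell\in\mathbb Z}\rho^{(h)}(\ell)$ by dominated convergence. ∎

### A.2. Proof of Theorem 2.2

Put $\sigma=\varsigma/(1-\lambda)$. We sum geometric series and use $\ell\lambda^\ell\le\sum_{0\le j<\ell}\lambda^j$. Condition (CD) then gives, for every $h\in\mathcal H$,

$$
\sum_{\ell\in\mathbb Z}|\rho^{(h)}(\ell)|\le2\sigma,\qquad
\sum_{|\ell|>b_n/2}|\rho^{(h)}(\ell)|\le2\sigma\lambda^{b_n/2},\qquad
\sup_{\ell\ge0}\ell\,|\rho^{(h)}(\ell)|\le\sigma. \tag{A.1}
$$

The theorem rests on two inequalities for a single lag, which we prove after deducing it.

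**Lemma A.1.** *Under (CS), (CD) and (AM), for all $h,h'\in\mathcal H$ and $\ell\in\mathbb Z$,*

1. $\big|\mathsf E[\rho_n^{(h)}(\ell)]-\rho^{(h)}(\ell)\big|\le7(R+\sigma)/n$;
2. $\big|\rho^{(h)}(\ell)-\rho^{(h')}(\ell)\big|\le2\sqrt D\,\|h-h'\|$.

Let $h,h'\in\mathcal H$. The sum (2.1) has fewer than $2b_n$ terms. Its weights lie in $[0,1]$ and equal $1$ for $|\ell|\le b_n/2$. Hence Proposition 2.1, the lemma and (A.1) give

$$
\begin{aligned}
\big|\mathsf E[V_n(h')]-V_\infty(h)\big|
&\le\sum_{|\ell|<b_n}\big|\mathsf E[\rho_n^{(h')}(\ell)]-\rho^{(h)}(\ell)\big|+\sum_{|\ell|>b_n/2}|\rho^{(h)}(\ell)|\\
&\le B+4\sqrt D\,b_n\|h-h'\|,
\end{aligned} \tag{A.2}
$$

where $B=14(R+\sigma)b_n/n+2\sigma\lambda^{b_n/2}$.

By the union bound, with probability at least $1-\delta$ we have $|V_n(h')-\mathsf E[V_n(h')]|\le t$ for all $h'\in\mathcal H_\varepsilon$. Work on this event. Given $h\in\mathcal H$, choose $h'\in\mathcal H_\varepsilon$ with $\|h-h'\|\le\varepsilon$. Then

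$$
V_\infty(\widehat h_{n,\varepsilon})
\le V_n(\widehat h_{n,\varepsilon})+t+B
\le V_n(h')+t+B
\le V_\infty(h)+2t+2B+4\sqrt D\,b_n\varepsilon .
$$

The first step uses (A.2) with two equal arguments. The second is the definition of $\widehat h_{n,\varepsilon}$, and the third uses (A.2) for the pair $h,h'$. Taking the infimum over $h$ proves (2.2). ∎

*Proof of Lemma A.1.* By symmetry, we may take $\ell\ge0$.

*Statement 1.* Write $\rho=\rho^{(h)}$. For $0\le j,k<n$, set

$$
C_{j,k}=\mathsf E[\tilde h(X_j)\tilde h(X_k)],\qquad
c_k=\frac1n\sum_{j=0}^{n-1}C_{j,k},\qquad
\bar c=\frac1n\sum_{k=0}^{n-1}c_k .
$$

Since $h-\pi_n(h)=\tilde h-\pi_n(\tilde h)$, we have

$$
n\,\mathsf E[\rho_n^{(h)}(\ell)]=\sum_{k=0}^{n-\ell-1}\big(C_{k,k+\ell}-c_k-c_{k+\ell}+\bar c\big).
$$

By item 2 of (CS) and (A.1), the sum of the terms $C_{k,k+\ell}$ differs from $n\rho(\ell)$ by at most $R+\ell|\rho(\ell)|\le R+\sigma$. Each of the other three sums is bounded in absolute value by

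$$
\sum_{k=0}^{n-1}|c_k|\le\frac1n\sum_{j,k=0}^{n-1}|C_{j,k}|
\le\frac1n\sum_{|m|<n}\big(n|\rho(m)|+R\big)\le2(R+\sigma).
$$

Here we applied item 2 of (CS) on each diagonal $j-k=m$, and then (A.1). The total error is at most $7(R+\sigma)$, as claimed.

*Statement 2.* With $u=\tilde h-\tilde h'$, item 2 of (CS) gives

$$
\rho^{(h)}(\ell)-\rho^{(h')}(\ell)
=\lim_{k\to\infty}\mathsf E\big[u(X_k)\tilde h(X_{k+\ell})+\tilde h'(X_k)u(X_{k+\ell})\big].
$$

By (CS), the second moments of $\tilde h(X_k)$ and $\tilde h'(X_k)$ converge to limits not exceeding $D$. By (AM), $\limsup_k\mathsf E[u^2(X_k)]\le\|h-h'\|^2$. The Cauchy–Schwarz inequality therefore bounds the contribution of each of the two products by $\sqrt D\,\|h-h'\|$. ∎

### A.3. Proof of Proposition 3.1

Put $u=\tilde h-\tilde h'$ and $v=\tilde h+\tilde h'$. Since $\pi(u^2)\le\|h-h'\|^2$, it suffices to show that $\limsup_k\mathsf E[u^2(X_k)]\le\pi(u^2)$. In case (a) this is immediate.

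For the other cases, note that $u^2=2\tilde h^2+2(\tilde h')^2-v^2$. By (CS), the expectations of the first two terms at $X_k$ converge to their integrals under $\pi$. It remains to check that

$$
\liminf_{k\to\infty}\mathsf E[v^2(X_k)]\ge\pi(v^2).
$$

In case (b), this follows from (CS) applied to $(h+h')/2\in\mathcal H$. In cases (c) and (d), for every $M>0$,

$$
\mathsf E[v^2(X_k)]\ge\mathsf E[\min(v^2(X_k),M)]\longrightarrow\pi(\min(v^2,M)).
$$

Letting $M\to\infty$ and using monotone convergence completes the proof. ∎
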